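# High-Energy Quarkonium Production in Hadronic Collisions: All Partial Waves and All-Order Positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the leading high-energy logarithms of quarkonium total cross sections, to all orders in the $\overline{\rm MS}$ scheme, for every C-even colour-singlet state. At the natural scale, the negative NLO limit known for S and P waves occurs for all states with a Born term. For $\chi_0$ and $\chi_2$ we determine exactly the factorization scales at which the resummed partonic cross sections are non-negative. At the natural scale they are not, but we prove that the resummed gluon-fusion hadronic cross section is at least one fifth of the Born one, at any energy and for any non-increasing $xg(x)$. We also show that the scale choice which cures the P waves fails at NNLO for the D wave.

## 1. Introduction

Total quarkonium cross sections are among the simplest observables in the NRQCD approach [1], yet their perturbative expansion breaks down at collider energies. Let $M$ be the quarkonium mass, $x=M^2/\hat s$, $\bar\alpha=C_A\alpha_s/\pi$ and $\ell=\log(\mu_F^2/M^2)$. Write the Born cross section as $\sigma_0\delta(1-x)$. Schuler [2] and Mangano and Petrelli [3] found

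$$\hat\sigma_{gg}^{NLO}(x)\ \xrightarrow{\,x\to0\,}\ -2\bar\alpha\,\sigma_0\,(C+\ell),\tag{1}$$

with $C=1,\ 43/27,\ 53/36$ for $^1S_0$, $^3P_0$, $^3P_2$ (see also [4,5]). For a flat $xg(x)$ and $\mu_F=M$, this term drives the hadronic cross section negative at large $\sqrt S$, however small $\alpha_s$ is.

Two remedies have been proposed. Lansberg and Ozcelik [6] cancel the limit (1) by choosing the scale $\hat\mu_F=Me^{-C/2}$. Lansberg, Nefedov and Ozcelik [7] address the leading logarithms (LL) $\alpha_s^n\log^{n-1}(1/x)$. They derived the NNLO logarithm for S and P waves, and found numerically that resummation in the double-logarithmic approximation stabilizes pseudoscalar production. More recently, pseudoscalar production has been computed at NNLO [8], and S-wave forward impact factors at NLO [9].

To our knowledge, neither remedy has been proved to give a positive cross section to all orders. Nor is the limit (1) known beyond the P waves. The off-shell amplitudes it requires are available for S and P waves [10] and for $^1D_2$ [11], while general angular momenta have been treated for real photons [12].

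We first compute the LL cross sections for all C-even states, and show that $1/3<C<2$ whenever there is a Born term. We then prove two positivity results for the P waves, keeping the full BFKL anomalous dimension and the full $\overline{\rm MS}$ normalization factor. We close with the matching to NLO and the limitations of the analysis.

Throughout, we consider the diagonal colour-singlet short-distance coefficient of each state $^{2S+1}L_J$, at its leading order in the heavy-quark velocity. High-energy factorization [13,14], in the form used for quarkonium in [7], is taken as input.

## 2. The Structure of the High-Energy Logarithms

Define the moments $\hat\sigma_{ij}(N)=\int_0^1dx\,x^{N-1}\hat\sigma_{ij}(x)$ and put $z=\bar\alpha/N$. At LL accuracy [7,13,14],

$$\begin{aligned}
\hat\sigma_{gg}&=\sigma_0\,H(\gamma,\gamma),\\
\hat\sigma_{qg}&=\sigma_0\,(C_F/C_A)\,[H(\gamma,\gamma)-H(\gamma,0)],\\
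\hat\sigma_{qq}&=\sigma_0\,(C_F/C_A)^2\,[H(\gamma,\gamma)-2H(\gamma,0)+H(0,0)],
\end{aligned}\tag{2}$$

where $q$ is any light quark or antiquark and

$$H(\gamma_1,\gamma_2)=R(\gamma_1)R(\gamma_2)\,e^{-\ell\gamma_+}\,h(\gamma_1,\gamma_2),\qquad \gamma_+=\gamma_1+\gamma_2 .$$

The anomalous dimension $\gamma(z)=z+O(z^4)$ solves $z\chi(\gamma)=1$, with $\chi=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The $\overline{\rm MS}$ factor is [14]

$$R(\gamma)=\left[\frac{\Gamma(1-\gamma)\,\chi(\gamma)}{\Gamma(1+\gamma)\,(-\gamma\chi'(\gamma))}\right]^{1/2}\exp\left[\gamma\psi(1)+\int_0^\gamma d\gamma'\,\frac{\psi'(1)-\psi'(1-\gamma')}{\chi(\gamma')}\right].\tag{3}$$

The state enters through

$$h(\gamma_1,\gamma_2)=\gamma_1\gamma_2\int_0^\infty dt_1dt_2\;t_1^{\gamma_1-1}t_2^{\gamma_2-1}f(t_1,t_2),\qquad f\propto\left\langle\frac{|\mathcal A|^2}{M_T^4}\right\rangle .\tag{4}$$

Here $\mathcal A$ is the fusion amplitude for gluons with momenta $k_i=x_iP_i+k_{iT}$, virtualities $Q_i^2=t_iM^2$ and polarizations $\epsilon_i=x_iP_i/Q_i$. The $P_i$ are the beam momenta and $M_T$ is the quarkonium transverse mass. The average is over the angle between the $k_{iT}$, whose cosine we call $c$. We normalize $f(0,0)=1$, except for $^3P_1$, which has no Born term.

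C-even states are spin singlets with even $L$ or spin triplets with odd $L$. We use the variables

$$u=\frac1{1+t_1+t_2},\qquad s=2u\sqrt{t_1t_2},\qquad \rho=\sqrt{1-s^2}.$$

**Result A.** *For every C-even state, $f=\sum_{n=2}^4\sum_jf_{nj}u^ns^{2j}$ is a polynomial, given by eqs. (9)–(11) and the table below. Hence*

$$h=\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)\sum_{n,j}f_{nj}\,\frac{4^j(\gamma_1)_j(\gamma_2)_j\,\Gamma(n-\gamma_+)}{(n+2j-1)!},\tag{5}$$

*where $(\gamma)_j$ is the rising factorial. Besides $C(^3P_0)=43/27$, the constants in eq. (1) are*

$$\begin{aligned}
&\text{singlets:}&&C=1,\\
&\text{triplets, }L=J-1:&&C=\frac{J^2+17J+15}{3(J+1)(J+2)},\\
&\text{triplets, }L=J\ge3:&&C=\frac53\left[1-\frac1{(J-1)(J+2)}\right],\\
&\text{triplets, }L=J+1\ge3:&&C=\frac{11}6+\frac{(J-1)(16J^3+31J^2-25J-72)}{6\,[4J(J^2-1)(2J+3)^2+(J+2)(4J^2+3J+3)^2]}.
\end{aligned}\tag{6}$$

*In particular, $1/3<C<2$ for all of these states.*

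**The amplitude.** We work in the rest frame and set $M=2$. The quark momenta are $(1,\pm\mathbf q)$. The gluon momenta are $(\omega_1,\mathbf k)$ and $(\omega_2,-\mathbf k)$, with $\mathbf k$ along the third axis. Then

$$D\equiv k_1\!\cdot k_2=\omega_1\omega_2+\mathbf k^2=Q_i^2+2\omega_i=2/u,\qquad 2|\mathbf k|=D\rho,\qquad Q_1Q_2=sD.$$

The leading coefficient of the $L$-th wave is the traceless part of the term of order $\mathbf q^L$. It can therefore be computed with a complex $\mathbf q$ such that $\mathbf q^2=0$.

Only the two abelian diagrams contribute to a colour singlet, and we write them for the equivalent annihilation process. Let $\Sigma_0=\eta^\dagger\xi$ and $\boldsymbol\Sigma=\eta^\dagger\boldsymbol\sigma\xi$ be the singlet and triplet combinations of two-component spinors. The vector and axial currents of the pair are $(0,\mathbf V)$ and $(2\Sigma_0,\,i\mathbf q\times\mathbf V)$, where

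$$\mathbf V=2\boldsymbol\Sigma-\mathbf q\,(\mathbf q\cdot\boldsymbol\Sigma).$$

For purely spatial polarizations $\mathbf e_i$, reducing the product of three Dirac matrices gives the two diagrams as $(\mathcal X\pm\mathcal Y)/[D(1\mp\rho q_3)]$, with

$$\begin{aligned}
\mathcal X&=\omega_2(\mathbf q\!\cdot\!\mathbf e_1)(\mathbf V\!\cdot\!\mathbf e_2)+\omega_1(\mathbf q\!\cdot\!\mathbf e_2)(\mathbf V\!\cdot\!\mathbf e_1)-2i\Sigma_0\,\mathbf k\!\cdot\!(\mathbf e_1\!\times\mathbf e_2),\\
\mathcal Y&=(\mathbf k\!\cdot\!\mathbf V)(\mathbf e_1\!\cdot\!\mathbf e_2)-(\mathbf k\!\cdot\!\mathbf e_1)(\mathbf V\!\cdot\!\mathbf e_2)-(\mathbf k\!\cdot\!\mathbf e_2)(\mathbf V\!\cdot\!\mathbf e_1).
\end{aligned}$$

Each $\epsilon_i$ is null and orthogonal to $k_i$. It is thus a multiple $\kappa$ of the sum of the unit longitudinal polarization and a unit vector $\mathbf n_i\perp\mathbf k$. Let $\theta$ be the angle between $\mathbf n_1$ and $\mathbf n_2$. The relations $Q_1\,\epsilon_1\!\cdot k_2=Q_2\,\epsilon_2\!\cdot k_1=Q_1Q_2\,\epsilon_1\!\cdot\epsilon_2=M_T^2/2=D(1+sc)$ give

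$$\kappa=\frac{1+sc}{\rho},\qquad\cos\theta=\frac{c+s}{1+sc},\qquad \sin^2\theta=\frac{\rho^2(1-c^2)}{(1+sc)^2}.\tag{7}$$

Gauge invariance allows us to replace $\epsilon_i/\kappa$ by $\mathbf e_1=\mathbf n_1-(Q_1/\omega_1)\hat{\mathbf k}$ and $\mathbf e_2=\mathbf n_2+(Q_2/\omega_2)\hat{\mathbf k}$. We obtain $\mathcal A\propto\kappa^2\mathcal N/[D(1-\rho^2q_3^2)]$, where $\mathcal N=\mathcal X+\rho q_3\mathcal Y$ is

$$\begin{aligned}
\mathcal N={}&\omega_2(\mathbf q\!\cdot\!\mathbf n_1)(\mathbf V\!\cdot\!\mathbf n_2)+\omega_1(\mathbf q\!\cdot\!\mathbf n_2)(\mathbf V\!\cdot\!\mathbf n_1)+\left(\tfrac12D\rho^2\cos\theta-2s\right)q_3V_3\\
&+\mathbf q\!\cdot\!(Q_2\mathbf n_1-Q_1\mathbf n_2)\,V_3+s\,q_3\,\mathbf V\!\cdot\!(Q_2\mathbf n_2-Q_1\mathbf n_1)-i\Sigma_0D\rho\sin\theta .
\end{aligned}\tag{8}$$

Let $\mathcal W$ be the squared projection of $\mathcal N/(1-\rho^2q_3^2)$ on the state, summed over $J_3$. Then

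$$f\propto u^4\rho^{-4}\left\langle(1+sc)^2\,\mathcal W\right\rangle .\tag{9}$$

For singlets only the last term of eq. (8) contributes, multiplied by $(\rho q_3)^L$. This gives

$$f(^1L_L)=u^2\rho^{2L}.\tag{10}$$

**The triplet projection.** We use the classical spinor form of the Clebsch–Gordan decomposition. With $q_\pm=q_1\pm iq_2$, put

$$(q_+,q_3,q_-)=(\alpha^2,\alpha\beta,-\beta^2),\qquad(\Sigma_+,\Sigma_3,\Sigma_-)=(\alpha'^2,\alpha'\beta',-\beta'^2),$$

so that $\mathbf q\cdot\boldsymbol\Sigma=-\frac12(\alpha\beta'-\beta\alpha')^2$. The spin-$J$ part is obtained by applying $(\partial_\alpha\partial_{\beta'}-\partial_\beta\partial_{\alpha'})^{L+1-J}$ and then dropping the primes. The monomial $\alpha^{J+\lambda}\beta^{J-\lambda}$ has squared norm proportional to $\nu_\lambda=(J+\lambda)!(J-\lambda)!/J!^2$.

At order $\mathbf q^L$, the tensor $q_iV_j/(1-\rho^2q_3^2)$ equals

$$2q_i\Sigma_j(\rho q_3)^{L-1}-q_iq_j(\mathbf q\cdot\boldsymbol\Sigma)(\rho q_3)^{L-3},$$

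the second term being absent for $L=1$. Differentiation gives the following coefficients of the monomials, in units of $\rho^{L-1}$. For $d$ we list the modulus.

| Structure | Symbol | $L=J-1$ | $L=J$ | $L=J+1$ |
|---|---|---|---|---|
| $\mathbf q\cdot\mathbf V$ | $a$ | 0 | 0 | $-4L(2L+1)$ |
| $q_3V_3$ | $b$ | 2 | 0 | $\Lambda-4L^2$ |
| $(\mathbf q\times\mathbf V)_3$ | $d$ | 0 | $4(L+1)$ | 0 |
| $q_+V_3$ | $g$ | 2 | 4 | $\Lambda-4(L^2-1)$ |
| $q_3V_+$ | $g'$ | 2 | $-4L$ | $\Lambda+4L(L-1)$ |
| $q_+V_+$ | $r$ | 2 | $-4(L-1)$ | $\Lambda+4(L-1)(L-2)$ |

Here $\Lambda=2L(2L+1)/\rho^2$ for $L\ge3$, and $\Lambda=0$ for $L=1$. Put $X_1=Q_2g-sQ_1g'$ and $X_2=Q_1g-sQ_2g'$. Summing the helicities in eq. (8), and omitting those with $|\lambda|>J$, we find

$$\begin{aligned}
\frac{\mathcal W}{\rho^{2L-2}}={}&\left[\left(a-b+\tfrac12D\rho^2b\right)\cos\theta-2sb\right]^2+\frac{d^2}{16}(Q_1^2-Q_2^2)^2\sin^2\theta\\
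&+\frac{\nu_1}2\left(X_1^2+X_2^2-2X_1X_2\cos\theta\right)+\frac{\nu_2}2\,r^2 .
\end{aligned}\tag{11}$$

Since $Q_1^2+Q_2^2=2D-4$, the quantity $(1+sc)^2\mathcal W$ is a polynomial in $s$, $c$ and $D$. It is quadratic in $D$ and even under $(s,c)\to(-s,-c)$. We must check that it is divisible by $\rho^4$. This follows from the explicit powers of $\rho$, except for the P waves and $^3F_2$.

For the P waves, expanding eq. (11) gives

$$\frac{(1+sc)^2\mathcal W}{\rho^4}\propto\begin{cases}[(D+4)c+Ds]^2,&J=0,\\ (D-2)^2(1-c^2)+2D(1-sc)-4,&J=1,\\ D^2(c+s)^2+2D(3-2c^2+sc)+4c^2,&J=2,\end{cases}\tag{12}$$

in agreement with [10]. For $^3F_2$ we have

$$\rho^2(a,b,g,g',r)=42\,(0,1,1,1,1)+\rho^2(-84,-36,-32,24,8).$$

The square of the first vector is the $^3P_2$ case, and the square of the second term carries $\rho^4$. The interference carries $\rho^2$, times a polynomial which at $s=1$ is proportional to

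$$-3(-84+108)-6(-32+24)+3\cdot8=0 .$$

By symmetry it also vanishes at $s=-1$, which supplies the second factor $\rho^2$. Thus $f$ has the stated form, and eq. (5) is Dirichlet's integral.

**The constants.** For $t_2=0$ we have $\rho=1$, and eq. (11) gives

$$f\propto u^2\left\{[au+b(1-u)]^2+d^2(1-u)^2+4\nu_1g^2u(1-u)+\nu_2r^2u^2\right\}.$$

To first order in $\gamma$, the terms $u^4$, $u^3(1-u)$ and $u^2(1-u)^2$ contribute $1-\frac{11}6\gamma$, $\frac13\gamma$ and $\frac16\gamma$ to $h(\gamma,0)=1-C\gamma+\dots$ Therefore

$$C=\frac{11}6-\frac{4ab+b^2+d^2+8\nu_1g^2}{6\,(a^2+\nu_2r^2)} .$$

Inserting the table at $\rho=1$ gives $43/27$ and the triplet entries of eq. (6). The singlet entry follows from eq. (10).

The last fraction in eq. (6) lies between $0$ and $1/(6J)$, because for $J\ge2$ its cubic factor lies between $0$ and $4(J+1)(2J+3)^2$. The bounds on the other entries are immediate. This completes the derivation of Result A.

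## 3. Positivity Results

Averaging eq. (12) gives

$$f(^3P_0)=\tfrac19u^2(1+4u+4u^2+2s^2),\qquad f(^3P_2)=\tfrac16u^2(1+4u+u^2+2s^2),\qquad f(^3P_1)\propto u^2-u^4 .$$

By eq. (5), $h=\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)\Gamma(2-\gamma_+)\,P_J$, with

$$\begin{aligned}
P_0&=1-\tfrac{16}{27}\gamma_++\tfrac2{27}\gamma_+^2+\tfrac4{27}\gamma_1\gamma_2,\\
P_2&=1-\tfrac{17}{36}\gamma_++\tfrac1{36}\gamma_+^2+\tfrac29\gamma_1\gamma_2,\qquad P_1\propto\gamma_+\left(1-\tfrac15\gamma_+\right).
\end{aligned}\tag{13}$$

Write $H(\gamma,\gamma)=\sum_nH_nz^n$. Using $R=1+\frac83\zeta_3\gamma^3+\dots$, we find at $\mu_F=M$:

| | $H_1$ | $H_2$ | $H_3$ |
|---|---|---|---|
| $^3P_0$ | $-\frac{86}{27}$ | $\frac{\pi^2}2+\frac{76}{27}$ | $\frac{22}3\zeta_3-\frac{43}{27}\pi^2-\frac89$ |
| $^3P_2$ | $-\frac{53}{18}$ | $\frac{\pi^2}2+\frac{20}{9}$ | $\frac{22}3\zeta_3-\frac{53}{36}\pi^2-\frac23$ |

The first column is the result of [2,3], and the second is the NNLO term obtained in [7]. For a flat $xg(x)$, the ratio of the hadronic $gg$ cross section to the Born one is

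$$K(w)=\sum_{n\ge0}\frac{H_nw^n}{(n+1)!},\qquad w=\bar\alpha\log\frac S{M^2}.\tag{14}$$

Since $H_3<0$, negative cross sections return at N$^3$LO. The sign therefore has to be settled on the full series.

**Result B.** *For $^3P_0$ and $^3P_2$, the LL partonic cross sections are non-negative in all channels and for all $x$ if and only if $\mu_F\le Me^{-C/2}$. For $^3P_1$ they are non-negative if $\mu_F\le Me^{-3/5}$.*

**Result C.** *Let $\mu_F\le M$, and let $xg(x,\mu_F)$ be non-negative and non-increasing in $x$. Then for $^3P_0$ and $^3P_2$, at every energy and every value of $\alpha_s$,*

$$\sigma_{gg}^{LL}\ \ge\ \tfrac15\,\sigma_{Born}.\tag{15}$$

The proofs use standard ideas about Laplace transforms of positive measures [15]. To a series $F=\sum F_n\gamma^n$ converging near the origin we associate its transform

$$\widehat F(w)=\sum_{n\ge1}\frac{F_nw^{n-1}}{(n-1)!},\qquad F(\gamma)=F_0+\int_0^\infty dw\,e^{-w/\gamma}\widehat F(w)\quad\text{for small }\gamma>0 .$$

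We call $F$ *positive* if $F_0\ge0$ and $\widehat F(w)\ge0$ for all $w\ge0$. A moment $F(z)$ corresponds to $F_0\delta(1-x)+\bar\alpha\widehat F(\bar\alpha\log1/x)$, so positivity in the variable $z$ is positivity in $x$ space.

Products correspond to convolutions. Hence convergent sums, products and exponentials of positive series are positive. Multiplying a positive $F$ by a positive series with constant term 1 cannot decrease $\widehat F$.

Series with non-negative coefficients are positive. So is the trinomial

$$\gamma^j(A_0-A_1\gamma+A_2\gamma^2)\qquad\text{if }\ j\ge1,\quad A_0,A_2>0,\quad A_1^2\le2A_0A_2,\tag{16}$$

because the quadratic $A_0-A_1w/j+A_2w^2/[j(j+1)]$ has non-positive discriminant.

We need two properties of the universal functions $\gamma(z)$ and $R$.

**(i) If $F(\gamma)$ is positive, then $F(\gamma(z))$ is positive in $z$, and its transform is at least $\widehat F$.**

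Put

$$\varphi(\gamma)=\gamma\chi(\gamma)=1+2\sum_{k\ge1}\zeta_{2k+1}\gamma^{2k+1}.$$

Iterating $\gamma=z\varphi(\gamma)$ shows that $\gamma(z)$ has non-negative coefficients. So does $1/z-1/\gamma=(\varphi-1)/\gamma$, as a series in $z$. For $v\ge0$ it follows that

$$e^{-v/\gamma}=e^{-v/z}\Big[1+\sum_{n\ge1}d_n(v)z^n\Big],\qquad d_n(v)\ge0 .$$

Insert this in the Laplace representation of $F$. All terms are non-negative, so sums and integrals can be exchanged. By uniqueness of the Laplace transform, the transform of $F(\gamma(z))$ is

$$\widehat F(w)+\sum_{n\ge1}\int_0^wdv\,\widehat F(v)\,d_n(v)\frac{(w-v)^{n-1}}{(n-1)!}\ \ge\ \widehat F(w).$$

**(ii) One can write $R^2=\varphi^2\,\Theta\,W$, with $\log\Theta$ and $\log W$ positive. In particular, $R$ is positive.**

Define

$$B=\varphi(\varphi-\gamma\varphi'),\qquad\Psi=\psi'(1-\gamma)-\psi'(1)=\sum_{n\ge1}(n+1)\zeta_{n+2}\gamma^n.$$

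Equation (3) has the stated form with

$$\Theta=e^{-2\gamma_E\gamma}\frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)}=\exp\sum_{k\ge1}\frac{2\zeta_{2k+1}}{2k+1}\gamma^{2k+1},\qquad W=\frac1B\exp\left[-2\int_0^\gamma d\gamma'\,\frac{\gamma'\Psi}{\varphi}\right].$$

The claim for $\Theta$ is evident. For $W$, note that the transform of $\gamma^2F'$ is $w\widehat F$. It therefore suffices to prove the positivity of

$$\gamma^2(\log W)'=\frac{\gamma^2}{B}\left[-B'-2\gamma\Psi\,(\varphi-\gamma\varphi')\right].$$

The coefficient of $\gamma^n$ in $B$ is $(1-n/2)$ times that in $\varphi^2$. Thus $1-B$, and with it $1/B$, has non-negative coefficients. The same is true of $1-(\varphi-\gamma\varphi')$. Consequently the square bracket is a series with non-negative coefficients, plus

$$\sum_{k\ge1}\left(\alpha_k\gamma^{2k}-\beta_k\gamma^{2k+1}\right),\qquad\alpha_k=(8k^2-4k-2)\zeta_{2k+1},\quad\beta_k=(4k+2)\zeta_{2k+2}.$$

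After multiplication by $\gamma^2$, this sum can be regrouped as

$$\gamma^4(2\zeta_3-6\zeta_4\gamma+11\zeta_5\gamma^2)+\sum_{k\ge2}\gamma^{2k+2}\left(\tfrac12\alpha_k-\beta_k\gamma+\tfrac12\alpha_{k+1}\gamma^2\right).$$

Every trinomial satisfies eq. (16). Indeed $\zeta_n^2\le\zeta_{n-1}\zeta_{n+1}$ by the Cauchy–Schwarz inequality, $36\le44$, and $4k+2\le4k^2-2k-1$ for $k\ge2$. This proves (ii).

**Proof of Result B.** Factorize $H=E(\gamma_1)E(\gamma_2)\,\Pi(\gamma_1,\gamma_2)$, where

$$E(\gamma)=R(\gamma)\,e^{\gamma_E\gamma}\Gamma(1+\gamma),\qquad\Pi=e^{-(\ell+\gamma_E)\gamma_+}\Gamma(2-\gamma_+)P_J .$$

The transform of $\log[e^{\gamma_E\gamma}\Gamma(1+\gamma)]=\sum_{n\ge2}\zeta_n(-\gamma)^n/n$ is

$$\frac1w\sum_{k\ge1}\left(e^{-w/k}-1+\frac wk\right)\ge0 .$$

Together with (ii), this shows that $E$ and $E-1$ are positive.

For $J=0,2$, eq. (13) reads $P_J=p(\gamma_+)\,[1+\delta\,\gamma_1\gamma_2/p(\gamma_+)]$, with $\delta>0$ and $p$ quadratic. The roots of $p$ are $4\pm\sqrt{5/2}$ for $J=0$, and $(17\pm\sqrt{145})/2$ for $J=2$. In both cases they satisfy $r_1>2$ and $r_2>3$. The square bracket therefore has non-negative coefficients. The logarithm of the remaining factor of $\Pi$ is

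$$-(\ell+C)\gamma_++\sum_{n\ge2}\left(\zeta_n-1-r_1^{-n}-r_2^{-n}\right)\frac{\gamma_+^n}n .$$

Since $\zeta_n-1>2^{-n}+3^{-n}$, all the coefficients of $\Pi$ are non-negative when $\ell\le-C$. For $J=1$ the same argument, with the factor $\gamma_+$ set aside and the single root 5, applies when $\ell\le-6/5$.

Now write $\Pi=\Pi_0+\Pi_1(\gamma_1)+\Pi_1(\gamma_2)+\Pi_2$, where $\Pi_0=\Pi(0,0)$ and $\Pi_2$ collects the mixed monomials. Then

$$\begin{aligned}
H(\gamma,0)-H(0,0)&=\Pi_0(E-1)+E\,\Pi_1,\\
H(\gamma,\gamma)-2H(\gamma,0)+H(0,0)&=\Pi_0(E-1)^2+2E(E-1)\Pi_1+E^2\,\Pi_2 .
\end{aligned}$$

Both series are positive. Each channel in eq. (2) is a non-negative combination of them and of $\Pi_0$, so (i) proves sufficiency.

Conversely, if $\ell>-C$ then $H_1=-2(C+\ell)<0$, and $\hat\sigma_{gg}$ is negative for small non-zero $\bar\alpha\log(1/x)$. ∎

**Proof of Result C.** The hypothesis says that $xg(x)=\int dm(Y_1)\,\theta(\log\frac1x-Y_1)$ for a non-negative measure $m$. With $Y=\log(S/M^2)$,

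$$\sigma_{gg}^{LL}=\sigma_0\int dm(Y_1)\,dm(Y_2)\;\Delta\,K(\bar\alpha\Delta),\qquad\Delta=\max(Y-Y_1-Y_2,0).$$

The Born cross section is the same integral with $K=1$. We must therefore show that $K\ge1/5$.

By eq. (14), $wK(w)$ is the transform of $z^2H$ in the variable $z$. Using $z=\gamma/\varphi$ and (ii),

$$z^2H=e^{-2\ell\gamma}\,W\,y^2Z,\qquad y=\frac\gamma{1+\gamma},\qquad Z=\Theta\,\Gamma(2+\gamma)^2\,\Gamma(2-2\gamma)\,P_J(\gamma,\gamma).$$

For $\ell\le0$ the factor $e^{-2\ell\gamma}W$ is positive with constant term 1. By (i), it suffices to show that the transform of $y^2Z$ in the variable $\gamma$ is at least $w/5$.

We begin with lower bounds on $\log Z=\sum k_n\gamma^n/n$. We have $P_J(\gamma,\gamma)=1-p_1\gamma+p_2\gamma^2$, with $(p_1,p_2)=(\frac{32}{27},\frac49)$ or $(\frac{17}{18},\frac13)$. Its reciprocal roots are complex conjugates of modulus at most $2/3$, so the sum $e_n$ of their $n$-th powers obeys $|e_n|\le2(2/3)^n$. Expanding the Gamma functions gives $k_1=-p_1$ and, for $n\ge2$,

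$$k_n=\begin{cases}(2^n+2)(\zeta_n-1)-e_n,&n\text{ even},\\ 2^n(\zeta_n-1)+2-e_n,&n\text{ odd}.\end{cases}$$

Now $e_2=p_1^2-2p_2<0.52$ and $e_3=p_1^3-3p_1p_2<0.09$. Also $2^n(\zeta_n-1)>1+(2/3)^n$. It follows that

$$k_1\ge-\tfrac65,\qquad k_2\ge\tfrac{10}3,\qquad k_3\ge\tfrac72,\qquad k_n\ge\tfrac74-(-1)^n\quad(n\ge2).$$

Next we pass to the variable $y$. Since $\gamma^n/n=\sum_j\binom jn y^j/j$,

$$\log\frac{Z}{1-\frac65y}=\sum_{j\ge1}\frac{m_j}{j}y^j,\qquad m_j=\left(\tfrac65\right)^j+\sum_{n=1}^j\binom jnk_n .$$

The bounds above give $m_1\ge0$, $m_2\ge7/3$ and $m_3\ge23/2$. For $j\ge4$, using $(6/5)^j\ge1+j/5$,

$$m_j\ \ge\ \tfrac74\,2^j+\tfrac14-\tfrac{15}4j+\tfrac{31}{24}j(j-1)\ \ge\ \tfrac74\,2^j .$$

Thus $m_j\ge\bar m_j$, where $\bar m_1=0$, $\bar m_2=7/3$ and $\bar m_j=\frac{23}{16}2^j$ for $j\ge3$. The series $y$ is positive, with transform $e^{-w}$. Hence $Z$ equals a positive series with constant term 1, multiplied by

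$$Z_0=\left(1-\tfrac65y\right)U=\sum_nc_ny^n,\qquad U=\exp\sum_j\frac{\bar m_j}jy^j=\sum_nU_ny^n .$$

It remains to bound the transform of $y^2Z_0$. The first coefficients are

$$(U_0,\dots,U_3)=\left(1,\,0,\,\tfrac76,\,\tfrac{23}6\right),\qquad(c_0,\dots,c_3)=\left(1,\,-\tfrac65,\,\tfrac76,\,\tfrac{73}{30}\right).$$

The recursion $nU_n=\sum_j\bar m_jU_{n-j}$ and the inequality $\bar m_{j+1}\ge2\bar m_j$ imply $nU_n\ge2(n-1)U_{n-1}$. For $n\ge4$ we then have $U_n\ge\frac32U_{n-1}$, and

$$c_n\ \ge\ \tfrac3{10}U_{n-1}\ \ge\ \tfrac{23}{20}\left(\tfrac32\right)^{n-4}\ \ge\ \tfrac{n+1}5 .$$

The transform of $y^{n+2}$ is $e^{-w}w^{n+1}/(n+1)!$. Therefore

$$\widehat{y^2Z_0}-\frac w5=we^{-w}\sum_{n\ge0}\left(c_n-\frac{n+1}5\right)\frac{w^n}{(n+1)!}\ \ge\ we^{-w}\left[\frac45(1-w)+\frac{17}{180}w^2+\frac{49}{720}w^3\right].$$

The bracket is positive for $w\le1$. For $w>1$, the inequalities $w^2\ge4(w-1)$ and $w^3\ge\frac{27}4(w-1)$ bound it below by

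$$\left(\tfrac{17}{45}+\tfrac{147}{320}-\tfrac45\right)(w-1)>0 .\qquad∎$$

Some upper limit on $\mu_F$ is necessary in Result C. As $\ell\to\infty$ with $2\ell z$ fixed, $H$ tends locally uniformly to $e^{-2\ell z}$. Then $K(v/2\ell)\to J_1(2\sqrt v)/\sqrt v$, which takes negative values. Resummation alone does not guarantee a positive answer.

Result B, in turn, does not extend to all states. For the spin singlets, eqs. (5) and (10) give

$$h=\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)\Gamma(2-\gamma_+)\;{}_3F_2\!\left(-L,\gamma_1,\gamma_2;1,\tfrac32;1\right).$$

Apart from the prefactors in eq. (2), the NNLO terms are

$$gg:\ \ \left[3\zeta_2-2+2(1+\ell)^2-b_L\right]z^2,\qquad qq:\ \ \left[\zeta_2-1+(1+\ell)^2-b_L\right]z^2,$$

where

$$b_L=\int_0^\infty\frac{dt_1\,dt_2}{t_1t_2}\,u^2\left(1-\rho^{2L}\right),\qquad b_2=\tfrac43-\tfrac2{15}=\tfrac65 .$$

The sequence $b_L$ is increasing. At $\hat\mu_F$, that is for $\ell=-1$, the $qq$ term is therefore negative for every $L\ge2$. By monotone convergence $b_L\to\infty$, so at any fixed $\mu_F/M$ the $gg$ term also turns negative for large $L$. The single choice $\mu_F=M/e$ makes the limit (1) positive for all states, but no state-independent choice of $\mu_F/M$ does the same at NNLO.

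## 4. Concluding Remarks

Result B has a direct hadronic consequence. If the quark and gluon densities are non-negative at some scale $\mu_F\le\hat\mu_F$, the complete LL cross section for $^3P_0$ or $^3P_2$ is at least the Born cross section at that scale. No assumption on their shape is needed. The scale introduced in [6] to cancel one NLO term is thus the exact boundary of partonic positivity for the whole LL series.

Result C can be combined with the exact NLO calculation. At $\mu_F=\mu_R=M$ the latter has the form [3,4]

$$\frac{\hat\sigma_{gg}^{NLO}}{\sigma_0}=\delta(1-x)-2\bar\alpha C+\frac{\alpha_s}\pi\,x\left\{a_J\,\delta(1-x)+4C_A\left[\frac{\log(1-x)}{1-x}\right]_++\mathcal R_J(x)\right\},$$

with $a_J$ constant and $\mathcal R_J$ integrable on $(0,1)$. Additive matching replaces the first two terms by the LL series. The braces are integrated in $dx$ against the gluon luminosity at $M^2/(xS)$. Under the hypothesis of Result C this luminosity is largest at $x=1$, so the plus distribution contributes a non-negative amount. Hence

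$$\sigma_{gg}^{NLO+LL}\ \ge\ \sigma_{Born}\left[\frac15+\frac{\alpha_s}\pi\left(a_J-\int_0^1dx\,|\mathcal R_J|\right)\right].$$

Below a value of $\alpha_s$ that depends on neither the energy nor the gluon density, the matched $gg$ cross section is positive. The NLO cross section has this property for no value of $\alpha_s$. We have not evaluated the integral of $|\mathcal R_J|$, and do not claim that this last bound is effective at the charm mass.

Finally, these are statements about the leading logarithms at leading twist. Result C concerns the gluon channel only, and its constant $1/5$ is not optimal. Running-coupling and other subleading corrections will matter in a comparison with data. Including them for the P waves requires the one-loop off-shell vertices, whose calculation is the natural next step.
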